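\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{step}{Step}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{There are Linear-Size Spanners that Survive Every Convex Fault}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cE$ be the complete Euclidean graph on $n$ points in the plane. A
\emph{fault} is a convex region that destroys every vertex and every edge it
meets. A subgraph $G$ of $\cE$ is a \emph{convex-fault-tolerant $t$-spanner}
if, after any one fault, what is left of $G$ is a $t$-spanner of what is left
of $\cE$.

We study the question: ``How many edges does such a spanner need?'' Abam,
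de~Berg, Farshi, and Gudmundsson showed in 2007 that $O(n\log n)$ edges
suffice, and they obtained linear size only in special cases or with Steiner
points. We prove that linear size is always possible. The union of three
suitable triangulations has constant stretch factor, and stretch factor
$1+\eps$ is achieved with $O(n\eps^{-1}\log^3(1/\eps))$ edges. The latter bound
is optimal up to the factor $\log^3(1/\eps)$, even among spanners that tolerate
no faults. We also show that such spanners cannot always be plane or have
bounded degree, and that in three dimensions they can require $\Omega(n^2)$
edges.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane and let $\cE$ be the complete graph
on $P$, with each edge drawn as a segment and weighted by its length. A
spanning subgraph $G$ of a graph $H\subseteq\cE$ is a \emph{$t$-spanner} of $H$
if no distance in $G$ exceeds $t$ times the corresponding distance in $H$. The
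number $t$ is the \emph{stretch factor}.

Much of the work on spanners asks how little of $\cE$ a network can keep. Chew
showed that a plane graph is enough for constant stretch factor~\cite{Che89}.
Bose, Gudmundsson, and Smid added bounded degree~\cite{BGS05}. Bonichon, Kanj,
Perkovi\'c, and Xia brought the degree of a plane spanner down to
4~\cite{BKPX15}, and Kanj, Perkovi\'c, and T\"urko\u{g}lu then achieved this
degree with stretch factor 20~\cite{KPT17}. The usual motivation is the design
of wireless networks, and Bonichon \emph{et al.} end their paper by asking about
networks that must avoid given obstacles.

A network also meets obstacles that were not given in advance. A storm or a
jammer disables all nodes and links in some area. The number of nodes lost is
then unbounded, so spanners that tolerate a fixed number of vertex
faults~\cite{LNS02} give no guarantee. This paper is about the following
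question: \emph{How sparse can a spanner be if it has to remain a spanner after
the removal of an arbitrary convex region?}

The model is due to Abam, de~Berg, Farshi, and Gudmundsson~\cite{ABFG09}. For
every fixed $\eps>0$ they constructed a convex-fault-tolerant
$(1+\eps)$-spanner with $O(n\log n)$ edges. They reached $O(n)$ edges in special
cases, such as points in convex position, and also when Steiner points may be
added (see Table~\ref{ta:related}). They left open whether the logarithmic
factor is needed in general, and to our knowledge the question has remained
open. The factor comes from the total size of the sets in a semi-separated pair
decomposition, and this size cannot be made linear (see~\cite{AH12}). Related
work on spanners that remain good \emph{inside} a region is found
in~\cite{AB21,AH22}.

\begin{table}[t]
\begin{center}
\begin{tabular}{llrr}
{\bf Paper} & {\bf Setting} & {\bf Stretch} & {\bf Edges}\\ \hline
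Abam \emph{et al.}~\cite{ABFG09} & any point set & $1+\eps$ & $O_\eps(n\log n)$\\ \hline
Abam \emph{et al.}~\cite{ABFG09} & convex position & $1+\eps$ & $O_\eps(n)$\\ \hline
Abam \emph{et al.}~\cite{ABFG09} & Steiner points & $1+\eps$ & $O_\eps(n)$\\ \hline
Le and Solomon~\cite{LS19} & lower bound, no faults & $1+\eps$ & $\Omega(n/\eps)$\\ \hline
{\bf This paper} & three plane layers & $252$ & $9n$\\ \hline
{\bf This paper} & any point set & $1+\eps$ & $O(n\eps^{-1}\log^3(1/\eps))$\\ \hline
\end{tabular}
\end{center}
\caption{Sizes of convex-fault-tolerant spanners in the plane. The lower bound
holds in the worst case when $n=\Omega(1/\eps)$.}
\label{ta:related}
\end{table}

We answer the question: linear size is always possible, and tolerating convex
faults costs at most a factor $O(\log^3(1/\eps))$ over the worst-case size of an
ordinary $(1+\eps)$-spanner. Section~\ref{se:prelim} reduces the problem to
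halfplanes and sets up three quadtrees. In Section~\ref{se:layers} we triangulate
$P$ once for each quadtree and show that the three triangulations together
tolerate every convex fault. Section~\ref{se:bridges} contains the two counting
arguments behind the main result. The first removes the dependence on $\log n$,
and the second gives the nearly linear dependence on $1/\eps$. In
Section~\ref{se:eps} we construct the $(1+\eps)$-spanner. Finally,
Section~\ref{se:limits} shows that planarity, bounded degree, and an extension to
three dimensions are all impossible.

Several tools are borrowed. The reduction to halfplanes and the idea of joining
two clusters through their convex hulls come from~\cite{ABFG09}. The shifted
quadtrees are Chan's~\cite{Cha98}, and choosing a nearest neighbor in each cone
goes back to Yao~\cite{Yao82}.

\section{Preliminaries}
\label{se:prelim}

We write $|uv|$ for Euclidean distance and take logarithms to base 2. A
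\emph{fault} is an open or closed convex set $F$. For $G\subseteq\cE$, the graph
$G\ominus F$ is obtained by deleting all vertices and edges that meet $F$.

\begin{definition}\rm
A graph $G$ on $P$ is a \emph{convex-fault-tolerant $t$-spanner} if
$G\ominus F$ is a $t$-spanner of $\cE\ominus F$ for every fault $F$.
\end{definition}

\begin{observation}[\cite{ABFG09}]
\label{ob:half}
$G$ is a convex-fault-tolerant $t$-spanner if and only if, for every closed
halfplane $h$ and all $p,q\in P\cap h$, there is a path in $G$ from $p$ to $q$
of length at most $t|pq|$ with all its vertices in $h$.
\end{observation}

\begin{proof}
For necessity, let $F$ be the complement of $h$. For sufficiency, let $pq$ be an
edge of $\cE\ominus F$. By convex separation, some closed halfplane $h$ contains
the segment $pq$ and misses $F$. A path with its vertices in $h$ lies in $h$ and
so survives. Replace each edge of a shortest path in $\cE\ominus F$ in this way.
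\end{proof}

We assume that $P$ is in \emph{general position}, meaning that no three points
are collinear. This loses nothing in the bounds on the number of edges. Indeed,
every set $P\cap h$ can be cut off by a line that contains no point of $P$. It is
therefore still cut off by a line after a small perturbation of $P$, which
changes all distances by an arbitrarily small factor.

Given a unit vector $\theta$, the \emph{height} of a point $p$ is
$\eta(p)=\langle p,\theta\rangle$. We call $\theta$ \emph{generic} if the points
of $P$ have distinct heights. The highest point of a subset of $P$ is then its
\emph{top}. By the preceding paragraph, every set $P\cap h$ consists of all points
above some height, for some generic $\theta$.

Scale and translate $P$ so that it lies in $(0,1/3)^2$ and has diameter at most
$1/6$. For $j\in\{0,1,2\}$, \emph{quadtree $j$} is formed by the grids of side
$2^{-i}$, $i\geq0$, that have a grid point at $(j/3,j/3)$. A \emph{cell} is a
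half-open grid square that contains a point of $P$. We identify a cell with the
set of points of $P$ in it, so we may speak of its convex hull and its top. A cell
has at most four \emph{children}, of half its side.

\begin{observation}[\cite{Cha98}]
\label{ob:shift}
Any two points $p,q\in P$ lie in a common cell of one of the three quadtrees
whose side $s$ satisfies $3|pq|<s\leq6|pq|$.
\end{observation}

\begin{proof}
Let $s\leq1$ be the power of two in this range. As $1/s$ is not divisible by 3,
the vertical lines of the three grids of side $s$ are distinct and are spaced
$s/3$ apart. So at most one grid separates $p$ from $q$ by a vertical line.
Likewise, at most one separates them by a horizontal line.
\end{proof}

\begin{observation}
\label{ob:hulls}
The convex hull edges of all the cells of one quadtree form a plane graph on $P$.
In particular, there are at most $3n$ of them.
\end{observation}

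\begin{proof}
Two cells are disjoint or nested. In the first case their hulls are disjoint. In
the second, a hull edge of the larger cell lies on a line that has the whole
smaller cell on one side, so no hull edge of the smaller cell crosses it.
\end{proof}

\section{A fault-tolerant spanner with three plane layers}
\label{se:layers}

Our first construction has a single step.

\begin{step}
\label{st:layers}
For $j\in\{0,1,2\}$, take the hull edges of all cells of quadtree $j$ and extend
them in any way to a triangulation $T_j$ of $P$.
\end{step}

A path is \emph{ascending} if the heights of its vertices increase. An ascending
path that starts in a halfplane $\{\eta\geq\eta_0\}$ stays in it. The next lemma
shows that one triangulation contains short ascending paths for all directions at
once.

\begin{lemma}
\label{le:ascend}
Let $A$ be a cell of side $s$ in quadtree $j$ and let $p\in A$. For every generic
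direction, $T_j$ contains an ascending path from $p$ to the top of $A$ of length
at most $21s$.
\end{lemma}

\begin{proof}
We use induction from the cells with a single point upward. By induction, $p$
reaches the top $v$ of the child of $A$ containing it by an ascending path of
length at most $21s/2$. Suppose that $v$ is not the top of $A$.

Since $T_j$ contains the hull edges of $A$, it induces a triangulation of $A$. The
segment from $v$ to the top of $A$ starts along an edge or inside a triangle of
this triangulation. Hence $v$ has a higher neighbor $w\in A$, and
$|vw|\leq\sqrt2s$. As $v$ is the top of its child, $w$ lies in another child $B$.
The edge $vw$ crosses no hull edge of $B$, so $w$ is a hull vertex of $B$. From
$w$ we follow the hull of $B$ upward to the top of $B$. This walk is no longer than
the perimeter $2s$ of the square of $B$.

We repeat this until we reach the top of $A$. Heights increase, so no child is
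visited twice and there are at most three rounds. The total length is at most
$21s/2+3(2+\sqrt2)s<21s$.
\end{proof}

\begin{theorem}
\label{th:layers}
The graph $T_0\cup T_1\cup T_2$ is a convex-fault-tolerant $252$-spanner. It is the
union of three plane graphs and has at most $9n$ edges.
\end{theorem}

\begin{proof}
Let $p,q\in P\cap h$, and choose a generic direction for which $P\cap h$ is the set
of points above some height. By Observation~\ref{ob:shift}, $p$ and $q$ lie in a
cell of side at most $6|pq|$. By Lemma~\ref{le:ascend}, each of them reaches the top
of this cell by an ascending path of length at most $126|pq|$. Both paths have their
vertices in $h$, and Observation~\ref{ob:half} applies.
\end{proof}

\section{Active points and clear bridges}
\label{se:bridges}

To obtain stretch factor $1+\eps$ we look at each cell at a finer resolution. Let
$k$ be a power of two that exceeds a sufficiently large absolute constant. All
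constants hidden in $O(\cdot)$ are absolute. The \emph{tiles} of a cell $C$ are the
cells $\log k$ levels below $C$. Whenever we work in a fixed cell $C$, we rescale so
that its tiles have side 1. Then $C$ has side $k$, and a tile has diameter at most
$\sqrt2$.

\begin{definition}\rm
A point $v\in C$ is \emph{active in $C$} if, for some generic direction, $v$ is the
top of its tile but not the top of $C$. We let $m(C)$ be the number of points that
are active in $C$.
\end{definition}

A point may be a hull vertex of very many nested cells. However, it is rarely
active.

\begin{lemma}
\label{le:active}
\begin{enumerate}[(a)]
\item The sum of $m(C)$ over the cells of one quadtree is at most $7n\log k$.
\item If $C$ has at least two tiles, then it has at most $m(C)$ tiles.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair $(v,Z)$ a \emph{loss} if, for some generic direction, $v$ is the top of a
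child of the cell $Z$ but not the top of $Z$. If $v$ is active in $C$, then $(v,Z)$ is
a loss for a cell $Z\subseteq C$ that is fewer than $\log k$ levels below $C$. A loss
therefore accounts for at most $\log k$ cells $C$, and it suffices to show that there
are at most $7n$ losses.

Let $(v,Z)$ be a loss. If $v$ is not a hull vertex of $Z$, then $Z$ is the smallest
cell containing $v$ with this property. There are at most $n$ such losses. Otherwise,
in the direction that defines the loss, $v$ has a higher neighbor $w$ on the hull of
$Z$. This neighbor is in another child, so $Z$ is the smallest cell that contains both
$v$ and $w$. Thus the hull edge $vw$ determines $Z$. By Observation~\ref{ob:hulls}
there are at most $6n$ such losses, which proves {\em (a)}.

For {\em (b)}, let $A$ and $B$ be distinct tiles. Their hulls are disjoint, so in some
generic direction all of $B$ is higher than all of $A$. The top of $A$ in this
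direction is active.
\end{proof}

We could now afford to connect every active point to all $O(k^2)$ tiles of its cell.
To get close to $k$ connections per point, we need to count the pairs of tiles that a
halfplane can force us to join directly. We fix the cell $C$ for the rest of this
section.

A \emph{bridge} between distinct tiles $A$ and $B$ is a segment $\alpha\beta$ with
$\alpha\in A$ and $\beta\in B$, together with a unit normal $\nu$, such that no point of
$A\cup B$ lies strictly on the side of the line $\alpha\beta$ to which $\nu$ points. We
call this side \emph{above}. Bridges are outer common tangents of two disjoint convex
sets, so there are at most two between $A$ and $B$. Let $u$ be the unit vector from
$\beta$ toward $\alpha$. The \emph{frame} of the bridge at $B$ gives the point
$\beta+xu+y\nu$ the coordinates $(x,y)$. The frame at $A$ is defined symmetrically.

\begin{definition}\rm
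The \emph{lens} of a bridge of length $\lambda$ is the set of points $(x,y)$ for which
$\xi=\min\{x,\lambda-x\}$ satisfies
\[
\xi\geq10\qquad\text{and}\qquad 0<y\leq\sqrt{\xi}.
\]
The bridge is \emph{clear} if $\lambda\geq k/25$ and its lens contains no point of $C$.
\end{definition}

Nothing is required of the points below a clear bridge. A single tile can therefore
have far more than $k$ clear bridges, and we bound their average number instead. The
points just below a bridge will decide which of its two ends pays for it.

\begin{definition}\rm
A \emph{front point} of a bridge at its end $B$ is a point of $C$ whose coordinates in
the frame at $B$ are $(x,-y)$ with $30\leq x\leq k/100$ and $y\geq0$. We call $x$ its
\emph{offset} and $y$ its \emph{depth}.
\end{definition}

Fix a tile $B$. The frame $(u,\nu)$ of a bridge at $B$ has one of two orientations, and
a reflection exchanges them. At the cost of a factor 2 in our counts, we consider only
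bridges at $B$ with $u=(\cos\varphi,\sin\varphi)$ and $\nu=(-\sin\varphi,\cos\varphi)$.
We call $\varphi$ the \emph{direction} of the bridge. Two such bridges with the same
direction lie on the same supporting line of $B$, so they coincide by general position.

\begin{observation}
\label{ob:frames}
Let $e$ and $e'$ be bridges at $B$ with directions $\varphi$ and $\varphi+\gamma$, where
$0\leq\gamma\leq1/10$, and let $e$ have length $\lambda$.
\begin{enumerate}[(a)]
\item Let a point have coordinates $(x',-y')$ in the frame of $e'$, with $x'\geq30$ and
$0\leq y'\leq1$. Its coordinates $(x,y)$ in the frame of $e$ satisfy
$|x-x'|\leq2+x'\gamma^2$ and $x'\gamma/2-y'\leq y\leq x'\gamma$.
\item The far endpoint of $e$ has coordinates $(x',-y')$ in the frame of $e'$ with
$|x'-\lambda|\leq2+\lambda\gamma^2$ and $0\leq y'\leq2k\gamma$.
\end{enumerate}
\end{observation}

\begin{proof}
Let $\beta,\beta'\in B$ be the endpoints of $e$ and $e'$, let $(u,\nu)$ and $(u',\nu')$ be
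their frames, and put $w=\beta'-\beta$. Both lines support $B$, so
$\langle w,\nu\rangle\leq0\leq\langle w,\nu'\rangle$. Since $|w|\leq\sqrt2$ and
$|\nu-\nu'|\leq\gamma$, both inner products have absolute value at most $\sqrt2\gamma$.
Part {\em (a)} now follows from
\[
x=\langle w,u\rangle+x'\cos\gamma+y'\sin\gamma,\qquad
y=\langle w,\nu\rangle+x'\sin\gamma-y'\cos\gamma .
\]
Part {\em (b)} follows from $x'=\lambda\cos\gamma-\langle w,u'\rangle$,
$y'=\lambda\sin\gamma+\langle w,\nu'\rangle$, and $\lambda\leq\sqrt2k$.
\end{proof}

A front point at the near end restricts the direction of a bridge. The absence of front
points at the far end restricts the number of bridges with nearly the same direction. The
next two lemmas make these statements precise.

\begin{lemma}
\label{le:directions}
Let $x\geq16$ and $0<s\leq1$. Consider the clear bridges at $B$ that have a front point at
$B$ with offset in $[x,2x)$ and depth at most $s$. Their directions can be covered by
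$O(\sqrt x)$ arcs of length $2s/x$.
\end{lemma}

\begin{proof}
Suppose that two such bridges $e$ and $e'$ have directions $\varphi$ and $\varphi+\gamma$
with $2s/x<\gamma\leq1/(4\sqrt x)$. Let $r$ be the front point of $e'$, and let $x'$ be its
offset. We apply Observation~\ref{ob:frames}{\em-(a)}. In the frame of $e$, the first
coordinate of $r$ is within 3 of $x'$. It is therefore at least $x'/2\geq\max\{15,x/2\}$, and
it is at most $k/100+3$, which is less than half the length of $e$. The second coordinate is
at least $x\gamma/2-s>0$ and at most $2x\gamma\leq\sqrt x/2$. So $r$ is in the lens of $e$, a
contradiction.

Cut the circle into $O(\sqrt x)$ arcs of length at most $1/(4\sqrt x)$. We have shown that the
directions in one arc differ by at most $2s/x$.
\end{proof}

\begin{lemma}
\label{le:partners}
Let $0<s\leq1$ and $1\leq z\leq k$, and let $I$ be an arc of length at most $s/(2k)$. Consider
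the clear bridges at $B$ with direction in $I$ that have, at their other end, no front point
with offset less than $z$ and depth at most $s$. There are $O(k/z)$ of them.
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be two such bridges, with directions $\varphi<\varphi'$, lengths $\lambda$ and
$\lambda'$, and far endpoints $\alpha$ and $\alpha'$.

By Observation~\ref{ob:frames}{\em-(a)}, $\alpha'$ has coordinates $(x,y)$ in the frame of $e$
with $|x-\lambda'|\leq3$ and $0<y\leq1$. If $\lambda'\leq\lambda-13$, then $\alpha'$ is in the
lens of $e$. Hence $\lambda'>\lambda-13$.

By Observation~\ref{ob:frames}{\em-(b)}, $\alpha$ lies below $e'$ at depth at most $s$, and its
offset from $\alpha'$ is within 3 of $\lambda'-\lambda$. Put $z'=\min\{z,k/100\}-4$. If
$33\leq\lambda'-\lambda\leq z'$, then $\alpha$ is a front point of $e'$ of the excluded kind.

Thus any two of the lengths differ by less than 33 or by more than $z'$. Cover $[0,\sqrt2k]$ by
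$O(k/z)$ intervals of length $\max\{33,z'\}$. The bridges with lengths in one interval differ by
at most 33 in length and by at most $1/(2k)$ in direction. Their far endpoints therefore lie in a
set of diameter $O(1)$. Such a set meets $O(1)$ tiles, and each tile has at most two bridges to $B$.
\end{proof}

\begin{lemma}
\label{le:bridges}
The cell $C$ has $O(m(C)\,k\log^2k)$ clear bridges.
\end{lemma}

\begin{proof}
We charge each clear bridge to one of its two tiles and show that a tile $B$ is charged
$O(k\log^2k)$ times. The lemma then follows from Lemma~\ref{le:active}{\em-(b)}.

For a clear bridge $e$ and $0<s\leq1$, let $X_e(s)$ be the smallest offset of a front point of $e$,
at either end, that has depth at most $s$. Put $X_e(s)=\infty$ if there is none. The value $X_e(s)$
does not decrease as $s$ decreases. Let $J=\log k$ and $s_0=k^{-J}$. Below, $x$ ranges over the powers
of two in $[16,k]$, so the sum of $k/\sqrt x$ over all $x$ is $O(k)$.

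\emph{Case 1: $X_e(1)=\infty$.} Charge $e$ to either end. Cover the circle by $O(k)$ arcs of length
$1/(2k)$. By Lemma~\ref{le:partners} with $s=1$ and $z=k$, each arc contributes $O(1)$ charges to $B$.
This gives $O(k)$ charges.

\emph{Case 2: $X_e(1)<\infty$ and $X_e(s_0)=\infty$.} There is a power of two $s\in(s_0,1]$ with
$X_e(s)<\infty$ and $X_e(s/2)=\infty$. Charge $e$ to an end at which $X_e(s)$ is attained, and let
$X_e(s)\in[x,2x)$.

Fix $B$, $s$, and $x$. By Lemma~\ref{le:directions}, the directions lie in $O(\sqrt x)$ arcs of length
$2s/x$. Cut each of these into $O(k/x)$ arcs of length at most $s/(4k)$. By Lemma~\ref{le:partners}, with
$s/2$ in place of $s$ and with $z=k$, each small arc contributes $O(1)$ charges. This gives $O(k/\sqrt x)$
charges. Summing over $x$ and over the $J^2$ values of $s$ gives $O(k\log^2k)$.

\emph{Case 3: $X_e(s_0)<\infty$.} The numbers $X_j=X_e(k^{-j})$ satisfy
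$30\leq X_0\leq\dots\leq X_J\leq k/100$. Since $2^J=k$, there is an index $j<J$ with $X_{j+1}\leq2X_j$.
Charge $e$ to an end at which $X_{j+1}$ is attained, and let $X_{j+1}\in[x,2x)$. Note that $X_j\geq x/2$.

Fix $B$, $j$, and $x$. By Lemma~\ref{le:directions}, the directions lie in $O(\sqrt x)$ arcs of length
$2k^{-j-1}/x\leq k^{-j}/(2k)$. By Lemma~\ref{le:partners} with $s=k^{-j}$ and $z=x/2$, each arc contributes
$O(k/x)$ charges. This again gives $O(k/\sqrt x)$ charges. Summing over $x$ and $j$ gives $O(k\log k)$.
\end{proof}

\section{Reducing the stretch factor to $1+\eps$}
\label{se:eps}

Let $v\in P$, and let $Q\subseteq P\setminus\{v\}$ be a nonempty set that lies in a cone with apex $v$ and angle
less than $\pi$. To \emph{link} $v$ to $Q$ is to add the edges from $v$ to the first and the last point of $Q$ in
angular order. For every $r\in Q$, the vector $r-v$ is a nonnegative combination of these two edges. This gives
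the following.

\begin{observation}
\label{ob:link}
Let $v$ be linked to $Q$. In any direction, if some point of $Q$ is at least as high as $v$, then $v$ has a
neighbor in $Q$ that is at least as high as $v$.
\end{observation}

For a point $v$ of a cell $C$, let $N(v)$ be the open arc of directions in which $v$ is the unique highest point
of its tile. The arcs of the points of one tile are disjoint. We call $v$ \emph{narrow} if $N(v)$ has length at
most $1/k$, and \emph{wide} otherwise.

The graph $G$ consists of the edges added by the following three steps. They are carried out in every cell $C$ of
the three quadtrees, in the units of that cell.

\begin{step}
\label{st:cones}
Around every active point $v$, divide the plane into $k$ cones of angle $2\pi/k$. Also form the rings
$\{r: ik/50\leq|vr|<(i+1)k/50\}$ for $i\geq1$.
\begin{enumerate}[(a)]
\item In each cone, join $v$ to a nearest point of $C$ among those at distance at least $k/50$ from $v$, if there
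is one.
\item For each cone and each ring, link $v$ to the points of $C$ in their intersection, if there are any.
\end{enumerate}
\end{step}

\begin{step}
\label{st:narrow}
For every narrow active point $v$, fix a direction in $N(v)$ and draw the line through $v$ perpendicular to it.
Link $v$ to every tile that contains a point within distance $12$ of this line and at distance at least $k/25$
from $v$.
\end{step}

\begin{step}
\label{st:wide}
For every clear bridge, with tiles $A$ and $B$ and normal $\nu$, link to $B$ every wide point $v\in A$ for which
$N(v)$ contains a direction within angle $300/k$ of $\nu$. Do the same with $A$ and $B$ exchanged.
\end{step}

\begin{lemma}
\label{le:size}
$G$ has $O(nk\log^3k)$ edges.
\end{lemma}

\begin{proof}
Fix a cell $C$. Only $O(1)$ rings meet $C$, so Step~\ref{st:cones} adds $O(k)$ edges per active point. So does
Step~\ref{st:narrow}, because a strip of constant width meets $O(k)$ tiles. An arc of length $600/k$ meets $O(1)$
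disjoint arcs of length greater than $1/k$, so Step~\ref{st:wide} adds $O(1)$ edges per clear bridge. By
Lemma~\ref{le:bridges}, the cell contributes $O(m(C)\,k\log^2k)$ edges. Now sum over all cells using
Lemma~\ref{le:active}{\em-(a)}.
\end{proof}

We show next that every pair of points in a halfplane is served by one long edge that survives with it.

\begin{lemma}
\label{le:long}
There is an absolute constant $K$ with the following property. Let $p,q\in C$ satisfy $k/6\leq|pq|<k/3$ in the
units of $C$, and let $h$ be a closed halfplane containing $p$ and $q$. Then $G$ has an edge $p'q'$ with
$p',q'\in h$ such that
\[
|p'q'|\geq k/50\qquad\text{and}\qquad|pp'|+|p'q'|+|q'q|\leq|pq|+K .
\]
\end{lemma}

\begin{proof}
Choose a generic direction $\theta$ for which $P\cap h$ is the set of points above some height. Let $a$ and $b$ be
the tops of the tiles of $p$ and $q$. Both are in $h$, and by symmetry we may assume $\eta(a)<\eta(b)$. Thus $a$ is
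active. Put $L=|ab|$, so that $k/6-3\leq L\leq k/3+3$.

Since $|pa|,|qb|\leq\sqrt2$, it suffices to find an edge of length at least $k/50$, with both endpoints at least as
high as $a$, that lies on a polygonal path of length $L+O(1)$ from $a$ to $b$. Let
\[
R=\{r\in C:\ |ar|+|rb|\leq L+31\}.
\]

\emph{Case 1: there are $v\in\{a,b\}$ and $r\in R$ with $|vr|\geq L/2$ and $\eta(r)\geq\eta(v)+4$.} Then $v$ is
active. As $|vr|\leq k/2$, the unit vector from $v$ toward $r$ has inner product at least $8/k>2\pi/k$ with $\theta$.
Hence every point in the cone of $v$ that contains $r$ is higher than $v$. Step~\ref{st:cones}{\em-(a)} joins $v$ to a
point $w$ in this cone with $k/50\leq|vw|\leq|vr|$. We have
\[
|vw|+|wr|\leq|vr|+\frac{2\pi}{k}|vw|\leq|vr|+\pi .
\]
Since $r\in R$, the edge $vw$ is as required.

From now on we assume that Case 1 does not hold. Taking $v=a$ and $r=b$ gives $\eta(b)<\eta(a)+4$. Every $r\in R$ is at
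distance at least $L/2$ from $a$ or from $b$, and so
\begin{equation}
\label{eq:low}
\eta(r)<\eta(a)+8\qquad\text{for all } r\in R.
\end{equation}
Choose coordinates in which $\theta$ points up, $a=(0,0)$, and $b$ has abscissa $\ell>0$. Then $L-4\leq\ell\leq L$. Let $S$
be the set of points of $C$ in the strip $[0,\ell]\times[0,8)$. It contains $a$ and $b$.

\emph{Case 2: some $r\in S$ has abscissa in $(\ell/3,2\ell/3)$.} Consider the cone and the ring of $a$ that contain $r$. By
Step~\ref{st:cones}{\em-(b)} and Observation~\ref{ob:link}, $a$ has a neighbor $w$ in their intersection that is at least as
high as $a$. It satisfies
\[
k/50\leq|aw|\leq|ar|+k/50\leq L .
\]
The segments $ab$, $ar$, and $aw$ all make an angle of $O(1/k)$ with the horizontal. Hence $|aw|+|wb|\leq L+O(1)$, and the edge
$aw$ is as required.

\emph{Case 3: no point of $S$ has abscissa in $(\ell/3,2\ell/3)$.} Let $a'$ be a rightmost point of $S$ with abscissa at most
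$\ell/3$, and let $b'$ be a leftmost point of $S$ with abscissa at least $2\ell/3$. No point of $S$ has abscissa strictly between
those of $a'$ and $b'$. Let $A$ and $B$ be the tiles of $a'$ and $b'$. The horizontal gap between them is at least
$\ell/3-2\sqrt2\geq k/25$. The path $a,a',b',b$ has length at most $\ell+24$, and therefore
\begin{equation}
\label{eq:through}
|aa''|+|a''b''|+|b''b|\leq L+30\qquad\text{for all } a''\in A,\ b''\in B.
\end{equation}

Let $\alpha\beta$ be the edge of the upper convex hull of $A\cup B$ that joins $A$ to $B$, with its upward normal $\nu$. This is a
bridge of length at least $k/25$. The heights of $\alpha$ and $\beta$ differ by less than 11, so the angle between $\nu$ and $\theta$
is at most $300/k$.

We claim that this bridge is clear. Suppose that $r\in C$ lies in its lens. The inequality $\sqrt{x^2+y^2}\leq x+y^2/(2x)$, applied at
both ends, gives $|\alpha r|+|r\beta|\leq|\alpha\beta|+1$. By (\ref{eq:through}) we get $r\in R$, and by (\ref{eq:low}) the ordinate of
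$r$ is less than 8. The projection of $r$ on the bridge is at least 10 away from both endpoints, and $r$ is within $\sqrt k$ of the bridge.
Since the bridge is tilted by at most $300/k$ and $k$ is large, $r$ is at least 8 to the right of $\alpha$ and at least 8 to the left of
$\beta$. So its abscissa is strictly between those of $a'$ and $b'$. Finally, $r$ is above the line $\alpha\beta$, while $a'$ and $b'$ are on
or below that line. Hence $r$ is above the segment $a'b'$ and has positive ordinate. Thus $r\in S$, which contradicts the choice of $a'$ and
$b'$ and proves the claim.

The tops of $A$ and $B$ have ordinates in $[0,10)$. Let $v$ be the lower of the two and $v'$ the higher. Then $v$ is active, and
$\theta\in N(v)$. If $v$ is wide, Step~\ref{st:wide} links it to the tile of $v'$. If $v$ is narrow, the direction fixed for it in
Step~\ref{st:narrow} is within angle $1/k$ of $\theta$. Since $|vv'|\leq\sqrt2k$, the point $v'$ is within distance $10+\sqrt2<12$ of the line
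drawn in that step, and again $v$ is linked to the tile of $v'$. By Observation~\ref{ob:link}, $G$ has an edge between $A$ and $B$ whose
endpoints are at least as high as $v$, and hence at least as high as $a$. Its length is at least $k/25$, and by (\ref{eq:through}) it is as
required.
\end{proof}

\begin{theorem}
\label{th:main}
For every $0<\eps\leq1/2$, every set of $n$ points in the plane has a convex-fault-tolerant $(1+\eps)$-spanner with
$O(n\eps^{-1}\log^3(1/\eps))$ edges.
\end{theorem}

\begin{proof}
Let $t=1+\eps$, and take a sufficiently large power of two $k=O(1/\eps)$ with $k\geq100K/\eps$. Lemma~\ref{le:size} gives the bound on the number
of edges of $G$.

Fix a closed halfplane $h$. We show by induction on the distance that any two points $p,q\in P\cap h$ are joined, within $h$, by a path of length at
most $t|pq|$. There is nothing to prove if $p=q$. Otherwise, by Observation~\ref{ob:shift}, some cell contains $p$ and $q$ and has
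$k/6\leq|pq|<k/3$ in its units. Let $p'q'$ be the edge given by Lemma~\ref{le:long}. Since $k/50>K$, both $|pp'|$ and $|q'q|$ are less than $|pq|$.
By induction there is a path from $p$ to $q$ within $h$ of length at most
\[
t|pp'|+|p'q'|+t|q'q|\ \leq\ t(|pq|+K)-\eps|p'q'|\ \leq\ t|pq|+2K-\eps k/50\ \leq\ t|pq| .
\]
Observation~\ref{ob:half} completes the proof for points in general position. For an arbitrary set, apply the result with $\eps/2$ to a sufficiently
small perturbation, as in Section~\ref{se:prelim}.
\end{proof}

\section{Planarity, degree, and dimension}
\label{se:limits}

Without faults, a spanner can be plane and have maximum degree 4~\cite{BKPX15}. With faults, each of these properties fails on its own. The restriction
to two dimensions is also essential. The example in part {\em (c)} below is similar in spirit to the lower bound of Ashur and Har-Peled for spanners
restricted to disks~\cite{AH22}.

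\begin{theorem}
\label{th:limits}
\begin{enumerate}[(a)]
\item Every plane convex-fault-tolerant spanner on the vertices of a regular $n$-gon has stretch factor $\Omega(\sqrt n)$.
\item For all $t$ and $n$, there are $n$ points in the plane on which every convex-fault-tolerant $t$-spanner has a vertex of degree $n-1$.
\item For all $t$ and $n$, there are $n$ points in $\mathbb R^3$ on which every convex-fault-tolerant $t$-spanner has at least $\lfloor n^2/4\rfloor$ edges.
\end{enumerate}
\end{theorem}

\begin{proof}
For {\em (a)}, put the polygon on the unit circle and let $m=\lceil\sqrt n\rceil$. The \emph{span} of an edge is the number of sides on the shorter polygon
arc between its endpoints. Any run of consecutive vertices can be removed by a halfplane.

Suppose that some edge $ab$ has span greater than $m$, and remove $a$. The two neighbors of $a$ on the polygon are at distance $O(1/n)$. By planarity, every
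surviving path between them passes through $b$ and so has length $\Omega(m/n)$.

Suppose instead that all spans are at most $m$, and remove $m$ consecutive vertices. The two vertices next to the gap are at distance $O(m/n)$. No edge jumps
over the gap, so every surviving path between them goes around the polygon and has length $\Omega(1)$. In both cases the stretch factor is $\Omega(\sqrt n)$.

For {\em (b)}, let $M>t$, and take the origin $o$ and the points $q_j=(M^j,jM^j)$ for $1\leq j<n$. The halfplane $y\geq jx$ contains only $o$ and the points
$q_i$ with $i\geq j$. Any path in it from $o$ to $q_j$, other than the edge $oq_j$, has length at least $M|oq_j|$. So all the edges $oq_j$ are needed.

For {\em (c)}, let $M>2t$. Take $\lceil n/2\rceil$ points on the unit circle in the plane $z=0$, and the points $b_j=(0,0,M^j)$ for
$1\leq j\leq\lfloor n/2\rfloor$. For a point $a=(a_1,a_2,0)$ on the circle, the halfspace $a_1x+a_2y+z/M^j\geq1$ contains only $a$ and the points $b_i$ with
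$i\geq j$. Any path in it from $a$ to $b_j$, other than the edge $ab_j$, has length at least $M^{j+1}>t|ab_j|$. So all the edges $ab_j$ are needed.
\end{proof}

\section{Conclusion}

We asked how many edges a spanner needs in order to survive every convex fault. For a fixed stretch factor $t>1$, the worst-case answer is $\Theta(n)$ in the
plane and $\Theta(n^2)$ in every higher dimension. Planarity and bounded degree have to be given up, but Theorem~\ref{th:layers} keeps a version of each. The
spanner consists of three plane layers. Since every plane graph has an orientation with out-degree at most 3, its edges can also be distributed so that each node
stores at most nine.

Two gaps remain. We have not determined whether the factor $\log^3(1/\eps)$ in Theorem~\ref{th:main} can be removed, which would match the lower bound
of~\cite{LS19} exactly. We have also shown that one plane layer is too few and that three are enough, but we do not know whether two suffice. The constant 252 is a
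rough bound, and we have made no attempt to optimize it or the time needed to build the spanners.

\end{document}
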